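\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\title{Bootstrapping generating functions and the Geronimus problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Seq{\mathcal{S}}
\newcommand\eps{\varepsilon}

\begin{document}

\begin{abstract}
The power series which multiply a generating function of polynomials with a
finite term recurrence into another such generating function are determined,
together with the polynomials on which they act. This turns a sufficient
condition of Kim and Stanton, for a $q$-exponential factor, into a
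classification. Two special cases give the solution of a 1947 problem of
Geronimus on orthogonal polynomials, and all $d$-orthogonal Brenke
polynomials for every $d$.
\end{abstract}

\maketitle

\section{Introduction}

The continuous $q$-Hermite, continuous big $q$-Hermite, and Al-Salam-Chihara
polynomials have generating functions which differ by factors $(yt)_\infty$.
In \cite[Theorem~3.1]{KS} Kim and Stanton apply such a factor to more general
polynomials. They prove that if $p_{n+1}=(x-b_n)p_n-\lambda_np_{n-1}$, where
$b_n$ and $\lambda_n/(1-q^n)$ are polynomials in $q^n$ of degrees $r$ and $s$,
then the polynomials $P_n$ in
\begin{equation}
\label{eq:boot}
\sum_{n=0}^\infty P_n(x)\frac{t^n}{c_n}
=f(t)\sum_{n=0}^\infty p_n(x)\frac{t^n}{c_n}
\end{equation}
have a recurrence with $\max(r+2,s+3)$ terms when $f(t)=(yt)_\infty$ and
$c_n=(q)_n$. A version for $f(t)=(yt^m)_\infty$ is stated without proof in
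\cite[Theorem~3.15]{KS}.

In this paper the series $f$, the constants $c_n$, and the order of the
recurrence for $p_n$ are all arbitrary. Theorem~\ref{thm:main} gives a
necessary and sufficient condition for $P_n$ to have a finite term recurrence.
When $f$ is not rational it also gives that recurrence and its exact order.
The possible $f$ are found in Theorem~\ref{thm:mult}: either $f'/f$ is
rational, or $f(t)/f(qt)$ is rational for some $q$ which is not a root of
unity. For the factors of Kim and Stanton the answer is
Theorem~\ref{thm:converse}. Their hypothesis for $(yt)_\infty$ turns out to be
necessary, up to one exceptional term.

Next we take $p_n$ to be a Newton basis. Geronimus \cite{Ger} asked which
polynomials
\begin{equation}
\label{eq:ger}
\sum_{k=0}^n A_{n-k}B_k\,(x-x_0)(x-x_1)\cdots(x-x_{k-1})
\end{equation}
are orthogonal. He found conditions on the three sequences and several
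examples. Chihara \cite{Ch68} settled the case $x_k=0$, and Al-Salam and Verma
\cite{AV} treated other special nodes. The general problem is reported as
unsolved in \cite[\S1]{CG}, and we know of no later solution. We solve it in
Theorem~\ref{thm:ger}, which lists eight families.

Finally we take $p_n=x^n$, so that $P_n$ are Brenke polynomials. The
$d$-orthogonal ones were found by Chihara \cite{Ch68} for $d=1$, by Chaggara
and Gahami \cite{CG} for $d=2$, and by Ben Cheikh and Ben Romdhane \cite{BR}
under a symmetry assumption. For general $d$ a criterion is known in the form
of an infinite system of equations \cite[Theorem~1.1]{CG}.
Theorem~\ref{thm:brenke} lists the solutions for every $d$. Two ideas which we
use throughout appear in \cite{CG} for Brenke polynomials with $d=2$, following
\cite{Ch68}: the recurrence data satisfy a difference equation with constant
coefficients, and each characteristic root $\rho$ restricts $f(t)/f(\rho t)$.

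Our notation for $q$-series follows \cite{GR}. All series are formal with
complex coefficients, and $q$ always denotes a nonzero number which is not a
root of unity. Thus $(t)_\infty=(t;q)_\infty$ is the unique series $F$ with
$F(0)=1$ and $F(t)=(1-t)F(qt)$. The degree of a rational function is the
degree of its numerator minus that of its denominator, and $\mu_h$ is the
group of $h$th roots of unity.

\section{Generating functions and recurrence relations}
\label{sec:gf}

In this section we find the effect of \eqref{eq:boot} on recurrence
coefficients. Fix a series $f$ with $f(0)=1$ and nonzero constants $c_n$ with
$c_0=1$, and put
\[
g(t)=1/f(t),\qquad r_0=0,\qquad r_n=c_n/c_{n-1}\quad(n\ge1).
\]
Let $p_n(x)$ be monic of degree $n$; then so is $P_n(x)$. There are unique
constants $b_n^{(j)}$ such that
\[
p_{n+1}(x)=xp_n(x)-\sum_{j=0}^n b_n^{(j)}p_{n-j}(x),\qquad n\ge0.
\]
As in \cite{KS}, for $d\ge2$ this is a \emph{$d$-term recurrence} if
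$b_n^{(j)}=0$ whenever $j>d-2$. It is a \emph{finite term recurrence} if this
holds for some $d$.

\begin{defn}
The \emph{symbol} of the polynomials $p_n$ is the sequence $L=(L_n(t))_{n\ge0}$,
where
\[
L_n(t)=r_n+\sum_{j\ge0}\frac{c_n}{c_{n+j}}\,b_{n+j}^{(j)}\,t^{j+1}.
\]
\end{defn}

For instance, $p_{n+1}=(x-b_n)p_n-\lambda_np_{n-1}$ has the symbol
\begin{equation}
\label{eq:three}
L_n(t)=r_n+b_nt+\frac{\lambda_{n+1}}{r_{n+1}}t^2.
\end{equation}
Every sequence of series with $L_n(0)=r_n$ is a symbol, and a $d$-term
recurrence means that $\deg L_n\le d-1$ for all $n$.

Let $\Seq$ be the space of complex sequences indexed by $n\ge0$, and let $E$
be the shift, $(Es)_n=s_{n+1}$. We regard $L$ as an element of $\Seq[[t]]$, so
a finite term recurrence means that $L\in\Seq[t]$. Letting $z$ act as $E$
makes $\Seq$ a module over $\CC[z]$, and $\Seq[[t]]$ a module over
$\CC[z][[t]]$. Everything below rests on the next formula.

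\begin{prop}
\label{prop:symbol}
If $L$ is the symbol of $p_n$, then the symbol of $P_n$ is
\[
M=f(t)\,g(tE)\,L.
\]
\end{prop}
\begin{proof}
Put $u_n=p_n/c_n$ and $v_n=P_n/c_n$. The recurrence for $p_n$ is equivalent to
\[
xt\sum_{n\ge0}u_nt^n=\sum_{n\ge0}u_nt^nL_n(t),
\]
and this identity determines $L$ because the $u_n$ are linearly independent.
Multiply it by $f(t)$ and substitute $u_n=\sum_kg_kv_{n-k}$ on the right,
where $g(t)=\sum_kg_kt^k$. We get
\[
xt\sum_{n\ge0}v_nt^n=\sum_{n\ge0}v_nt^n\,f(t)\sum_{k\ge0}g_kt^kL_{n+k}(t).
\qedhere
\]
\end{proof}

For $\rho\in\CC$ and $k\ge0$ let $\eps_{\rho,k}$ be the sequence
$\binom nk\rho^{n-k}$, which is $\delta_{nk}$ if $\rho=0$. Then
$(E-\rho)\eps_{\rho,k}=\eps_{\rho,k-1}$, where $\eps_{\rho,-1}=0$. It is
standard that the $\eps_{\rho,k}$ form a basis for the space of sequences
annihilated by some nonzero polynomial in $E$.

\begin{defn}
An \emph{exponential polynomial} is a finite sum
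\[
L=\sum_{\rho,k}\eps_{\rho,k}L_{\rho,k}(t),\qquad L_{\rho,k}\in\CC[t].
\]
We call $\rho$ a \emph{frequency} of $L$ if $L_{\rho,k}\ne0$ for some $k$, and
the largest such $k$ is the \emph{index} of $\rho$. We say that $L$ is
\emph{compatible} with $f$ if all of the series
\begin{equation}
\label{eq:M}
M_{\rho,k}(t)=f(t)\sum_{j\ge0}\frac{t^j}{j!}\,g^{(j)}(\rho t)\,L_{\rho,k+j}(t)
\end{equation}
are polynomials.
\end{defn}

Compatibility is a finite set of conditions. For a frequency of index $0$ it
says that $L_{\rho,0}(t)f(t)/f(\rho t)$ is a polynomial.

\begin{thm}
\label{thm:main}
Let $p_n$ satisfy a finite term recurrence with symbol $L$, and define $P_n$
by \eqref{eq:boot}.
\begin{enumerate}
\item Suppose that $f$ is not rational. Then $P_n$ satisfy a finite term
recurrence if and only if $L$ is an exponential polynomial compatible with
$f$. In this case the symbol of $P_n$ is $\sum\eps_{\rho,k}M_{\rho,k}$, and
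the least number of terms is
\[
d=\max\Bigl(2,\ 1+\max_{\rho,k}\deg M_{\rho,k}\Bigr).
\]
\item Suppose that $f=U/W$ for coprime polynomials with $U(0)=W(0)=1$. Then
$P_n$ satisfy a finite term recurrence if and only if
$L=U(tE)W(t)s+L^*$, where $s\in\Seq[t]$ and $L^*$ is an exponential polynomial
compatible with $f$.
\end{enumerate}
\end{thm}

The proof needs one lemma for each direction. In these lemmas $L$ need not be
a symbol.

\begin{lem}
\label{lem:exp}
If $L$ is an exponential polynomial, then
$f(t)g(tE)L=\sum\eps_{\rho,k}M_{\rho,k}$. This belongs to $\Seq[t]$ if and
only if $L$ is compatible with $f$, and then its degree is
$\max\deg M_{\rho,k}$.
\end{lem}
\begin{proof}
By Taylor's formula,
\[
g(tE)\eps_{\rho,k}
=\sum_{j\ge0}\frac{t^j}{j!}g^{(j)}(\rho t)(E-\rho)^j\eps_{\rho,k}
=\sum_{j=0}^k\frac{t^j}{j!}g^{(j)}(\rho t)\eps_{\rho,k-j}.
\]
This gives the identity. The rest follows from the linear independence of the
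$\eps_{\rho,k}$.
\end{proof}

\begin{lem}
\label{lem:rigid}
Let $L,M\in\Seq[t]$ satisfy $f(tE)M=f(t)L$. If $L$ is not an exponential
polynomial, then $f$ is rational.
\end{lem}
\begin{proof}
Some coefficient of $L$ is not annihilated by any nonzero polynomial in $E$.
Its image in the $\CC(z)$-vector space $\Seq\otimes_{\CC[z]}\CC(z)$ is
therefore nonzero, so there is a $\CC[z]$-linear map $\pi:\Seq\to\CC(z)$ which
does not vanish on it. Applying $\pi$ to the coefficient of each power of $t$
gives
\[
f(zt)\,\pi(M)=f(t)\,\pi(L),\qquad \pi(L),\pi(M)\in\CC(z)[t],\quad \pi(L)\ne0.
\]
After multiplication by a suitable element of $\CC(z)$ this becomes
$f(zt)Y(z,t)=f(t)X(z,t)$, where $X,Y\in\CC[z,t]$ are not both divisible by
$z$. Both sides lie in $\CC[z][[t]]$, so we may put $z=0$:
\[
Y(0,t)=f(t)X(0,t).
\]
The polynomials $X(0,t)$ and $Y(0,t)$ are not both zero. Hence neither is
zero, and $f$ is their quotient.
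\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Proposition~\ref{prop:symbol} and
Lemmas~\ref{lem:exp} and~\ref{lem:rigid}.

For (2), let $\Phi=U(zt)W(t)$ and $\Psi=U(t)W(zt)$. These are units of
$\CC[z][[t]]$, and Proposition~\ref{prop:symbol} reads
\begin{equation}
\label{eq:rat}
\Phi M=\Psi L.
\end{equation}
If $L=\Phi s+L^*$ with $s\in\Seq[t]$ and $L^*$ an exponential polynomial, then
$M=\Psi s+f(t)g(tE)L^*$. By Lemma~\ref{lem:exp} this is in $\Seq[t]$ exactly
when $L^*$ is compatible with $f$. It remains to find such a decomposition of
$L$ when $M\in\Seq[t]$.

The roots of $U$ and $W$ are nonzero and none is shared, so $\Phi$ and $\Psi$
are coprime in $\CC(z)[t]$. Thus $X\Phi+Y\Psi=D(z)$ for some $X,Y\in\CC[z,t]$
and some nonzero $D\in\CC[z]$. Let $\sigma=\Phi^{-1}L$. Then $M=\Psi\sigma$
and $D(E)\sigma=XL+YM\in\Seq[t]$. So $D(E)(\sigma-s)=0$ for a sufficiently
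long truncation $s\in\Seq[t]$ of $\sigma$. Now $L^*=L-\Phi s=\Phi(\sigma-s)$
lies in $\Seq[t]$ and is annihilated by $D(E)$, so it is an exponential
polynomial.
\end{proof}

\begin{remark}
\label{rem:rat}
Let $f$ be rational, $L,M\in\Seq[t]$, and $\deg M>\deg L$. The highest power
of $t$ in \eqref{eq:rat} shows that $E^{\deg U}$ annihilates the leading
coefficient of $M$. So this coefficient vanishes for all large $n$.
\end{remark}

\section{The multipliers}
\label{sec:mult}

We now find the series $f$ which can occur in Theorem~\ref{thm:main}~(1), and
then return to the factors of Kim and Stanton.

\begin{thm}
\label{thm:mult}
Suppose that $f$ is not rational and that both $p_n$ and $P_n$ satisfy finite
term recurrences. Then the frequencies of $L$ are nonzero. If $H$ is the
multiplicative group which they generate, then one of the following holds.
\begin{enumerate}
\item[(I)] $H=\mu_hq^\ZZ$ for some $h$ and $q$, every frequency has index $0$,
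and
\begin{equation}
\label{eq:form}
f(t)=V(t)\prod_{i}(a_i^ht^h;q^h)_\infty^{e_i}.
\end{equation}
Here $V$ is rational, the product is finite and nonempty, the $e_i$ are
nonzero integers, and the $a_i\in\CC^*$ lie in distinct cosets of $\mu_hq^\ZZ$.
\item[(II)] $H=\mu_h$ for some $h$, some frequency has positive index, and
$f'/f$ is rational.
\end{enumerate}
Conversely, if $f(t)/f(qt)$ or $f'/f$ is rational, then $c_n$ and $p_n$ can be
chosen so that both $p_n$ and $P_n$ satisfy finite term recurrences.
\end{thm}

We first set up some notation, which is also used in later sections. For
$\rho\ne0$ let
\[
R_\rho(t)=\frac{f(t)}{f(\rho t)},\qquad
\varphi(t)=\frac{tf'(t)}{f(t)},\qquad
Q_j(t)=\frac{t^jg^{(j)}(t)}{g(t)}.
\]
Note that $R_q$ determines $f$. We have $Q_0=1$ and
\begin{equation}
\label{eq:Q}
Q_{j+1}=tQ_j'-(j+\varphi)Q_j,\qquad
M_{\rho,k}=R_\rho\sum_{j\ge0}\frac{Q_j(\rho t)}{j!\,\rho^j}L_{\rho,k+j}.
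\end{equation}
In particular, if $\rho$ has index $k$, then
\begin{equation}
\label{eq:top}
M_{\rho,k}=R_\rho L_{\rho,k},\qquad
M_{\rho,k-1}=R_\rho\bigl(L_{\rho,k-1}-\rho^{-1}\varphi(\rho t)L_{\rho,k}\bigr),
\end{equation}
where the second equation requires $k\ge1$.

Let $\Gamma$ be the set of $\rho\in\CC^*$ for which $R_\rho$ is rational.
Since $R_{\rho\sigma}(t)=R_\rho(t)R_\sigma(\rho t)$, the set $\Gamma$ is a
group, and $\delta(\rho)=\deg R_\rho$ is a homomorphism from $\Gamma$ to
$\ZZ$. In particular $\delta$ vanishes on roots of unity. For $\rho\in\Gamma$
we write
\[
R_\rho(t)=\prod_{a\in\CC^*}(1-at)^{\nu_\rho(a)}.
\]

Apart from the divisibility, parts (b) and (c) of the next lemma are first
order cases of theorems of B\'ezivin and Boutabaa and of Ramis; see \cite{SS}.
We give a direct proof.

\begin{lem}
\label{lem:group}
Suppose that $f$ is not rational and that $q\in\Gamma$ is not a root of unity.
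Let $\bar\nu(a)=\sum_{i\in\ZZ}\nu_q(aq^i)$.
\begin{enumerate}
\item[(a)] $\bar\nu$ is not identically zero, and $\bar\nu(\sigma a)=\bar\nu(a)$
for $\sigma\in\Gamma$.
\item[(b)] The order of $\Gamma/q^\ZZ$ is finite and divides $\delta(q)$.
\item[(c)] $f'/f$ is not rational.
\item[(d)] If $\mu_h\subset\Gamma$, then $f$ has the form \eqref{eq:form}.
\end{enumerate}
\end{lem}
\begin{proof}
We have $f=\prod_a(at)_\infty^{\nu_q(a)}$, because both sides have the same
$R_q$. Since $(at)_\infty/(aq^it)_\infty$ is rational,
\begin{equation}
\label{eq:reps}
f(t)=V(t)\prod_a(at)_\infty^{\bar\nu(a)},
\end{equation}
where $V$ is rational and $a$ runs through any set of representatives of
$\CC^*/q^\ZZ$. Hence $\bar\nu\ne0$. For $\sigma\in\Gamma$, the identity
$R_q(t)R_\sigma(qt)=R_\sigma(t)R_q(\sigma t)$ gives
\[
\nu_q(a)-\nu_q(a/\sigma)=\nu_\sigma(a)-\nu_\sigma(a/q).
\]
The right side sums to zero over a coset of $q^\ZZ$, which proves (a).

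By (a), the group $\Gamma/q^\ZZ$ acts freely on the support of $\bar\nu$ in
$\CC^*/q^\ZZ$, which is finite and nonempty. The function $\bar\nu$ is
constant on orbits and its values add up to $\delta(q)$. This proves (b).

Suppose that $\psi=f'/f$ is rational, and let $\kappa(a)$ be its residue at
$1/a$. Taking residues in $R_q'/R_q=\psi(t)-q\psi(qt)$ gives
$\nu_q(a)=\kappa(a)-\kappa(a/q)$. Then $\bar\nu=0$, contrary to (a). This
proves (c).

For (d), use (a) to choose representatives for the support of $\bar\nu$ of the
form $\omega a_i$, $\omega\in\mu_h$. Then apply
$\prod_{\omega\in\mu_h}(\omega at;q)_\infty=(a^ht^h;q^h)_\infty$ in
\eqref{eq:reps}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
By Theorem~\ref{thm:main}, $L$ is an exponential polynomial compatible with
$f$. If $0$ were a frequency of index $k$, then $M_{0,k}=fL_{0,k}$ would make
$f$ rational. By \eqref{eq:top} we have $H\subset\Gamma$, and $f'/f$ is
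rational if some frequency has positive index.

Suppose that $H$ has an element of infinite order. By
Lemma~\ref{lem:group}~(b) the finitely generated group $H\subset\CC^*$ has
rank one, so $H=\mu_hq^\ZZ$. Parts (c) and (d) of the lemma now give (I).
Otherwise $H=\mu_h$. If all indices were $0$, then $L$ would have period $h$,
which is impossible since $r_0=0$ and $r_h\ne0$. This gives (II).

For the converse, let $X$ and $Y$ denote polynomials with $Y(0)=1$. If
$R_q=X/Y$, take $c_n=(q)_n$ and $L_n=1-q^nY$; then $M_n=1-q^nX$. If
$f'/f=X/Y$, take $c_n=n!$ and $L_n=nY$; then $M_n=nY-tX$.
\end{proof}

\begin{remark}
Let $c_n=(q)_n$ in Theorem~\ref{thm:mult}, and suppose that the recurrences
for $p_n$ and $P_n$ have $d$ and $e$ terms. Since $r_n=1-q^n$, the number $q$
is a frequency. So (I) holds, and $R_q=M_{q,0}/L_{q,0}$ forces
\[
f(t)=\frac{(y_1t,\dots,y_{e-1}t)_\infty}{(z_1t,\dots,z_{d-1}t)_\infty}
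\]
for some complex numbers $y_i$ and $z_i$.
\end{remark}

The next theorem contains Theorems~3.1 and~3.15 of \cite{KS}, and adds the
converse and the exact order for every $y\ne0$.

\begin{thm}
\label{thm:converse}
Let $p_{n+1}=(x-b_n)p_n-\lambda_np_{n-1}$, $c_n=(q)_n$, and
$f(t)=(yt^m)_\infty$, where $m\ge1$ and $y\ne0$. Let $\Theta$ be the set of
$\rho$ such that $\rho^m=q^j$ for some integer $j=j(\rho)\ge0$. Then $P_n$
satisfy a finite term recurrence if and only if
\[
b_n=\kappa q^{-n}+\sum_{\rho\in\Theta}\alpha_\rho\rho^n\quad(n\ge0),\qquad
\frac{\lambda_n}{1-q^n}=-\kappa yq^{-n}+\sum_{\rho\in\Theta}\beta_\rho\rho^n
\quad(n\ge1),
\]
where the sums are finite and $\kappa=0$ unless $m=1$. The least number of
terms is
\[
\max(m^2+1,\ mJ_1+2,\ mJ_2+3),
\]
where $J_1=\max\{j(\rho):\alpha_\rho\ne0\}$,
$J_2=\max\{j(\rho):\beta_\rho\ne0\}$, and $\max\emptyset=-\infty$.
\end{thm}
\begin{proof}
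If $\rho^m=q^j$ with $j\in\ZZ$, then $R_\rho=(yt^m;q)_j$. Fix $\tau$ with
$\tau^m=q$. Since $\delta(\tau)=m\ne0$, the series $f$ is not rational. We
have $\mu_m\tau^\ZZ\subset\Gamma$, and equality holds by
Lemma~\ref{lem:group}~(b) applied to $\tau$. By part (c) of that lemma and
\eqref{eq:top}, the frequencies of a compatible $L$ lie in $\Gamma$ and have
index $0$. So the condition in Theorem~\ref{thm:main} is that
$L_n=\sum_{\rho\in\Gamma}\rho^nL_{\rho,0}$ with every $R_\rho L_{\rho,0}$ a
polynomial, where $L$ is \eqref{eq:three} with $r_n=1-q^n$.

For $j\ge0$ this is no restriction, and
$\deg M_{\rho,0}=mj+\deg L_{\rho,0}$. For $j<0$ we have $\rho\ne1,q$, so
$L_{\rho,0}/t$ is a polynomial of degree at most $1$. It must be divisible by
$1/R_\rho=(yq^jt^m;q)_{-j}$, which has degree $-mj$. A nonzero solution exists
only for $m=1$ and $\rho=q^{-1}$. It is $L_{\rho,0}=\kappa t(1-yt/q)$, with
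$M_{\rho,0}=\kappa t$. This proves the criterion. The number of terms follows,
because $q$ is always a frequency and $j(q)=m$.
\end{proof}

\begin{example}
For $f=(yt)_\infty$, the new recurrence has at most three terms exactly when
\[
b_n=\kappa q^{-n}+\alpha+\alpha'q^n,\qquad
\lambda_n=(1-q^n)(\beta-\kappa yq^{-n}).
\]
It is
\[
P_{n+1}=(x-b_n-yq^n)P_n-(1-q^n)(\beta-\alpha'yq^{n-1})P_{n-1}.
\]
The cases with $\kappa\ne0$ are not covered by \cite[Theorem~3.1]{KS}.
\end{example}

\begin{example}
Let $p_n$ be the Askey-Wilson polynomials, made monic in the variable $2x$. By
\cite[\S14.1]{KLS}, $\lambda_n=\Lambda(q^n)$, where
\[
\Lambda(z)=\frac{(1-z)(1-abcdz/q^2)\prod_{\xi\in\{ab,ac,ad,bc,bd,cd\}}(1-\xi z/q)}
{(1-abcdz^2/q^3)(1-abcdz^2/q^2)^2(1-abcdz^2/q)}.
\]
For generic parameters $\Lambda$ has a pole $z_0\ne0$, and we may assume that
no $z_0q^{-i}$ with $i>0$ is a pole. If \eqref{eq:three} were an exponential
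polynomial, then $\lambda_{n+1}$ would be a product of two sequences
satisfying recurrences with constant coefficients, and would satisfy one
itself. Thus $\sum_{i=0}^k\kappa_i\Lambda(q^iz)=0$ identically, with
$\kappa_k\ne0$. But only the last term has a pole at $z_0q^{-k}$. So for every
choice of $c_n$, no non-rational $f$ connects the generic Askey-Wilson
polynomials to polynomials with a finite term recurrence.
\end{example}

\section{The Geronimus problem}
\label{sec:ger}

In this section we find all orthogonal polynomials of the form \eqref{eq:ger}.
For the degrees to be correct we need $A_0B_k\ne0$, and we normalize
$A_0=B_0=1$. Then \eqref{eq:ger} is $P_n(x)/c_n$, where
\[
f(t)=\sum_{k\ge0}A_kt^k,\qquad c_n=1/B_n,\qquad
p_n(x)=(x-x_0)\cdots(x-x_{n-1}).
\]
So $r_n=B_{n-1}/B_n$, and the symbol of $p_n$ is $L_n=r_n+x_nt$.

By Favard's theorem \cite[Chapter~I, \S4]{Ch78}, the $P_n$ are orthogonal for
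a linear functional, with nonzero norms, if and only if they have a three term
recurrence whose last coefficient never vanishes. By \eqref{eq:three} this
means
\begin{equation}
\label{eq:favard}
M_n=r_n+\beta_nt+\gamma_nt^2,\qquad \gamma_n\ne0\quad(n\ge0).
\end{equation}

\begin{thm}
\label{thm:ger}
The polynomials \eqref{eq:ger} are orthogonal if and only if, after a common
constant is added to the nodes $x_n$, one of the following holds. The
parameters $a,b,c,u,v,w,\xi$ are any complex numbers such that
$r_{n+1}\gamma_n\ne0$ for all $n\ge0$.
{\allowdisplaybreaks
\begin{align*}
&(1)& f&=(at)_\infty,& r_n&=u(q^{-n}-1)+v(q^n-1)+w(q^{2n}-1),\\*
&& x_n&=\xi q^n-auq^{-n-1},& \gamma_n&=aq^n(awq^{n+1}-\xi).\\[6pt]
&(2)& f&=(at,bt)_\infty/(ct)_\infty,& r_n&=v(q^n-1),\\*
&& x_n&=-cvq^n,& \gamma_n&=abvq^n.\\[6pt]
&(3)& f&=(at)_\infty/(1-aqt),& r_n&=v(q^n-1)+w(q^{2n}-1),\\*
&& x_n&=-avq^{n+1},& \gamma_n&=a^2q^{n+2}(v+wq^{n+1}).\\[6pt]
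&(4)& f&=(at,-at)_\infty,& r_n&=u((-1)^n-1)+v(q^n-1)+w((-q)^n-1),\\*
&& x_n&=\xi(-1)^n,& \gamma_n&=-a^2q^n(v+(-1)^nw).\\[6pt]
&(5)& f&=(at,-aqt)_\infty,& r_n&=u((-1)^n-1)+v(q^n-1)+w((-q)^n-1),\\*
&& x_n&=au(-1)^n,& \gamma_n&=-a^2q^{n+1}(v-(-1)^nw).\\[6pt]
&(6)& f&=e^{at},& r_n&=un^3+vn^2+wn,\\*
&& x_n&=aun^2+\xi n,& \gamma_n&=a^2u(n+2)+a^2v-a\xi.\\[6pt]
&(7)& f'/f&=(a+bt)/(1-ct),& r_n&=wn,\\*
&& x_n&=-cwn,& \gamma_n&=-bw.\\[6pt]
&(8)& f&=e^{at^2},& r_n&=u((-1)^n-1)+(v+(-1)^nw)n,\\*
&& x_n&=\xi(-1)^n,& \gamma_n&=-2a(v+(-1)^nw).
\end{align*}}%
In every case
\[
P_{n+1}=\bigl(x-x_n+A_1(r_{n+1}-r_n)\bigr)P_n-r_n\gamma_{n-1}P_{n-1}.
\]
\end{thm}

We treat the two types in Theorem~\ref{thm:mult} in separate lemmas. In both,
the term $L_{1,0}$ of $L$ is unchanged by $f(t)g(tE)$. Its constant term is
fixed by $r_0=0$, and its coefficient of $t$ is the common constant in the
nodes. So we need not keep track of it.

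\begin{lem}
\label{lem:gerI}
Cases (1)--(5) satisfy \eqref{eq:favard} with the stated $\gamma_n$. Every
solution of \eqref{eq:favard} of type (I) is among them.
\end{lem}
\begin{proof}
The possible frequencies other than $1$ are as follows.
\[
\begin{array}{c|c|l|l}
\text{case}&\rho&R_\rho&L_{\rho,0}\\ \hline
(1)&q^{-1}&1/(1-at/q)&u(1-at/q)\\
&q&1-at&v+\xi t\\
&q^2&(1-at)(1-aqt)&w\\ \hline
(2)&q&(1-at)(1-bt)/(1-ct)&v(1-ct)\\ \hline
(3)&q&(1-at)(1-aq^2t)/(1-aqt)&v(1-aqt)\\
&q^2&(1-at)(1-aq^3t)&w\\ \hline
(4)&-1&1&u+\xi t\\
&q&1-a^2t^2&v\\
&-q&1-a^2t^2&w\\ \hline
(5)&-1&(1-at)/(1+at)&u(1+at)\\
&q&(1-at)(1+aqt)&v\\
&-q&(1-at)(1-aqt)&w
\end{array}
\]
The first assertion is read off from $M_n=\sum_\rho\rho^nR_\rho L_{\rho,0}$.

Now take a solution of type (I). For each frequency $\rho$, the polynomials
$L_{\rho,0}$ and $R_\rho L_{\rho,0}$ have degrees at most $1$ and $2$. Call
$\rho\in\Gamma$ \emph{admissible} if, in lowest terms, $R_\rho$ has numerator
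of degree at most $2$ and denominator of degree at most $1$. Every frequency
is admissible, and an admissible $\rho$ has $-1\le\delta(\rho)\le2$. Since
$\gamma_n\ne0$, some frequency has $\delta(\rho)\in\{1,2\}$. When $R_\rho$ in
the table is in lowest terms with $a,b\ne0$, the listed $L_{\rho,0}$ is the
most general one allowed. So it suffices to find $f$ and the admissible
elements.

Case 1: some admissible element $q$ has $\delta(q)=1$. Then $q$ is not a root
of unity, and $\Gamma=q^\ZZ$ by Lemma~\ref{lem:group}~(b). Only
$q^{-1},1,q,q^2$ can be admissible. If $R_q=1-at$ we get (1). Otherwise
\[
R_q=\frac{(1-at)(1-bt)}{1-ct},\qquad abc\ne0,\quad c\ne a,b.
\]
Then $q^{-1}$ is not admissible, because $R_{1/q}(t)=1/R_q(t/q)$ has a
quadratic denominator. If $q^2$ is not admissible we get (2). If it is, then
\[
R_{q^2}=\frac{(1-at)(1-aqt)(1-bt)(1-bqt)}{(1-ct)(1-cqt)}
\]
is a polynomial. Hence $c\in\{aq,bq\}$ and $cq\in\{a,b\}$. We may assume that
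$c=aq$. Since $q^2\ne1$ we have $b=aq^2$, and this is (3).

Case 2: no admissible element has $\delta=1$. None has $\delta=-1$ either,
since the inverse of such an element is admissible. So there is an admissible
$q$ with $\delta(q)=2$, that is, $R_q=(1-at)(1-bt)$ with $ab\ne0$. The kernel
of $\delta$ embeds in $\Gamma/q^\ZZ$, which has order at most $2$ by
Lemma~\ref{lem:group}~(b). Thus only $\pm1$ and $\pm q$ can be admissible. If
neither $-1$ nor $-q$ is admissible we get (2) with $c=0$.

Otherwise $-1\in\Gamma$, so $\bar\nu(-a)=\bar\nu(a)>0$ by
Lemma~\ref{lem:group}~(a). As $-1\notin q^\ZZ$, this gives $b=-aq^k$ for an
integer $k$. Interchanging $a$ and $b$ if necessary, we have $k\ge0$. If
$k\ge2$, then
\[
R_{-1}=\frac{(at;q)_k}{(-at;q)_k},\qquad
R_{-q}=\frac{(at;q)_{k+1}}{(-aqt;q)_{k-1}}
\]
are in lowest terms, and neither $-1$ nor $-q$ is admissible. Therefore $k=0$
or $k=1$, and we get (4) or (5).
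\end{proof}

\begin{lem}
\label{lem:gerII}
Cases (6)--(8) satisfy \eqref{eq:favard} with the stated $\gamma_n$. Every
solution of \eqref{eq:favard} of type (II) is among them.
\end{lem}
\begin{proof}
Let $f=e^{at}$ with $a\ne0$, and put $\Delta=E-1$. Then $M=e^{-at\Delta}L$,
and for $j\ge1$ the coefficient of $t^j$ in $M_n$ is
\[
\frac{(-a\Delta)^{j-1}}{j!}\,(jx_n-a\Delta r_n).
\]
It vanishes identically for $j=3$ and $j=4$ if and only if $\Delta^3x_n=0$ and
$3\Delta^2x_n=a\Delta^3r_n$, and then it vanishes for all $j\ge3$. So (6)
gives exactly the solutions with this $f$, and $j=2$ gives $\gamma_n$. In case
(7), equation \eqref{eq:top} gives $M_n=wn(1-ct)-wt(a+bt)$. In case (8) we
have $M=e^{at^2(1-E^2)}L$, $(1-E^2)L_n=-2(v+(-1)^nw)$, and $(1-E^2)^2L=0$.
This proves the first assertion.

Now take a solution of type (II). Then $\varphi$ is rational. By
Lemma~\ref{lem:group}~(c) the group $\Gamma$ consists of roots of unity, so
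$\delta=0$. Let $\eta=\deg\varphi$. If $\eta\le0$, then \eqref{eq:Q} gives
$\deg Q_j\le0$ and $\deg M_{\rho,k}\le1$, contrary to $\gamma_n\ne0$. So
$\eta\ge1$, and \eqref{eq:Q} gives $\deg Q_j=j\eta$. For $\sigma\in\Gamma$ the
function $\varphi(t)-\varphi(\sigma t)=tR_\sigma'/R_\sigma$ has degree at most
$0$, and therefore $\sigma^\eta=1$. Let $\omega$ be a frequency of index
$k\ge1$. By the second equation in \eqref{eq:top},
\[
\eta+\deg L_{\omega,k}\le2.
\]

Case 1: $\eta=1$. Then $\Gamma=\{1\}$, and $\varphi L_{1,k}$ is a polynomial
by \eqref{eq:top}. Since $\varphi(0)=0$, either $\varphi=at$, which gives (6),
or $\varphi=t(a+bt)/(1-ct)$ in lowest terms with $bc\ne0$. In the latter case
$L_{1,k}$ is a constant multiple of $1-ct$. If $k\ge2$, then
\[
M_{1,k-2}=L_{1,k-2}+Q_1L_{1,k-1}+\tfrac12Q_2L_{1,k}
\]
has degree $3$. So $k=1$, and we get (7).

Case 2: $\eta=2$. Then $\Gamma\subset\{\pm1\}$ and $L_{\omega,k}$ is constant.
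By \eqref{eq:top}, $R_\omega$ is a polynomial of degree $0$, so $R_\omega=1$,
and then $\varphi$ is a polynomial. Thus $f'/f=a+bt$ with $b\ne0$. For every
frequency $\sigma$ of index $k'\ge1$, equation \eqref{eq:Q} gives
$\deg M_{\sigma,0}=2k'+\deg L_{\sigma,k'}$. So $k'=1$ and $L_{\sigma,1}$ is
constant. If $a\ne0$, then $R_{-1}=e^{2at}$ is not rational, so $\Gamma=\{1\}$
and we get (7) with $c=0$. If $a=0$ we get (8).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ger}]
By Remark~\ref{rem:rat}, condition \eqref{eq:favard} cannot hold for a
rational $f$. So Theorem~\ref{thm:mult} applies, and Lemmas~\ref{lem:gerI}
and~\ref{lem:gerII} give the list. The coefficient of $t$ in
Proposition~\ref{prop:symbol} is $\beta_n=x_n+A_1(r_n-r_{n+1})$, which with
\eqref{eq:three} gives the recurrence.
\end{proof}

\begin{remark}
Many members of the list are familiar, and the content of
Theorem~\ref{thm:ger} is that there are no others. Up to an affine change of
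variable, (1) and (6) contain the continuous dual $q$-Hahn and continuous dual
Hahn polynomials, (2) gives the Al-Salam--Carlitz polynomials, and (7) gives
the Charlier and Hermite polynomials; see \cite{KLS}. The members with $x_n=0$
are the subject of \cite{Ch68}. The eight cases overlap for special
parameters.
\end{remark}

\begin{example}
In (3) take $a=w=1$ and $v=-\alpha$. The nodes are $x_n=\alpha q^{n+1}$, and
\[
P_{n+1}=\bigl(x-\alpha(1+q^2)q^n+(1+q^3)q^{2n}\bigr)P_n
-q^{n+1}(1-q^n)(\alpha-q^n)(1-\alpha+q^n)P_{n-1}.
\]
These polynomials are orthogonal for a positive measure when $0<q<\alpha\le1$.
\end{example}

\section{Brenke polynomials}
\label{sec:brenke}

If $p_n=x^n$, the right side of \eqref{eq:boot} is the Brenke generating
function $f(t)B(xt)$, where $B(t)=\sum_nt^n/c_n$. The symbol of $p_n$ is just
$L_n=r_n$. For $d\ge1$, the $P_n$ are \emph{$d$-orthogonal} if they satisfy a
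$(d+2)$-term recurrence whose last coefficient is nonzero for all $n\ge d$;
see \cite[\S1]{CG}. This means that every $M_n$ has degree exactly $d+1$.

Given $h$ and $q$, let $\Omega=\{\omega q^j:\omega\in\mu_h,\ j\ge0\}$. For a
cofinite subset $I$ of $\Omega$ put
\[
F_I(t)=\frac{(t^h;q^h)_\infty}{\prod_{\sigma\in\Omega\setminus I}(1-\sigma t)}.
\]
If $|q|<1$, this is $\prod_{\sigma\in I}(1-\sigma t)$.

\begin{thm}
\label{thm:brenke}
The Brenke polynomials $P_n$ are $d$-orthogonal if and only if $d+1=hJN$ for
positive integers $h,J,N$ such that one of the following holds.
\begin{enumerate}
\item[(i)] For some $q$, on each residue class of $n$ modulo $h$ the sequence
$r_n$ is a polynomial in $q^n$ of degree exactly $J$, and
\[
f(t)=F_{I_1}(y_1t)\cdots F_{I_N}(y_Nt).
\]
Here $y_i\ne0$, and each $I_i$ is a cofinite subset of $\Omega$ with
$\rho I_i\subset I_i$ for every frequency $\rho$ of $(r_n)$.
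\item[(ii)] On each residue class of $n$ modulo $h$ the sequence $r_n$ is a
polynomial in $n$ of degree exactly $J$, and $f(t)=\exp K(t^h)$ for a
polynomial $K$ of degree $N$ with $K(0)=0$.
\end{enumerate}
\end{thm}
\begin{proof}
Let (i$'$) and (ii$'$) be the weaker conditions in which $J$ is only the
largest of the degrees on the $h$ classes. Here $J\ge1$ is automatic, as
$r_0\ne r_h$. We first show that under either condition $\deg M=hJN$, and that
every $M_n$ has this degree if and only if all classes have degree $J$.

Assume (i$'$), and write $r_n=\sum_{\rho\in\Omega}\kappa_\rho\rho^n$. If
$\rho I\subset I$, then
$F_I(t)/F_I(\rho t)=\prod_{\sigma\in I\setminus\rho I}(1-\sigma t)$. So
$R_\rho$ is a polynomial for each frequency $\rho=\omega q^j$. We also have
$f=\prod_i(y_i^ht^h;q^h)_\infty/D(t)$ for a polynomial $D$, say of degree $G$.
Hence
\[
R_\rho=\frac{D(\rho t)}{D(t)}\prod_{i=1}^N(y_i^ht^h;q^h)_j
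\]
has degree $hjN$ and leading coefficient $C_j\rho^G$, where $C_j\ne0$ depends
only on $j$. The coefficient of $t^{hJN}$ in $M_n=\sum\kappa_\rho\rho^nR_\rho$
is therefore
\[
C_Jq^{J(n+G)}\sum_{\omega\in\mu_h}\kappa_{\omega q^J}\,\omega^{n+G}.
\]
The last sum is the coefficient of degree $J$ of the polynomial belonging to
the class of $n+G$, which proves the claim.

Assume (ii$'$), and write $(r_n)=\sum\kappa_{\omega,k}\eps_{\omega,k}$ with
$\omega\in\mu_h$ and $k\le J$. Then $R_\omega=1$, and $Q_j(\omega t)=Q_j(t)$
is a polynomial of degree $hjN$. By \eqref{eq:Q}, $M_n$ has degree at most
$hJN$, and its coefficient of $t^{hJN}$ is a nonzero constant times
$\sum_\omega\kappa_{\omega,J}\omega^{n-J}/J!$. This is the coefficient of
degree $J$ of the polynomial belonging to the class of $n$, which proves the
claim again.

It remains to show that $d$-orthogonality implies (i$'$) or (ii$'$). By
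Remark~\ref{rem:rat}, $f$ is not rational, so Theorem~\ref{thm:mult} applies.
All $L_{\rho,k}$ are constants. Thus \eqref{eq:top} shows that $R_\rho$ is a
polynomial for every frequency $\rho$.

In type (II) these polynomials have degree $0$, so they equal $1$, and $f$ is
a series in $t^h$. A frequency of positive index in \eqref{eq:top} shows that
$\varphi$ is a polynomial. This is (ii$'$).

In type (I), replace $q$ by $q^{-1}$ if necessary so that some frequency
$\rho_0$ lies in $\mu_hq^j$ with $j>0$. By Lemma~\ref{lem:group}~(d), $f$ has
the form \eqref{eq:form} for this $q$. Let $\chi(a)$ be the multiplicity of
$1-at$ in \eqref{eq:form}: it is the order of $V$ at $1/a$, plus $e_i$ if
$a\in a_i\Omega$. For $\rho\in H$ we have $\nu_\rho(a)=\chi(a)-\chi(a/\rho)$.
Hence
\begin{equation}
\label{eq:mono}
\chi(\rho a)\ge\chi(a)\qquad\text{for every frequency $\rho$ and all }a\in\CC^*.
\end{equation}
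So $\chi(a\rho_0^k)$ is nondecreasing in $k\in\ZZ$. It is $0$ for $k$ near
$-\infty$. For $k$ near $+\infty$ it is $e_i$ if $a\in a_iH$, and $0$ if $a$
is in none of these cosets. Therefore $e_i>0$, $0\le\chi\le e_i$ on $a_iH$,
and $\chi=0$ elsewhere. Put $N=\sum e_i$. A frequency $\omega q^j$ has
$hjN=\delta(\omega q^j)\ge0$, so all frequencies lie in $\Omega$. Thus $r_n$
is a polynomial in $q^n$ on each class.

Each of the $N$ sets $\{a\in a_iH:\chi(a)\ge k\}$, $1\le k\le e_i$, differs
from $a_i\Omega$ in finitely many elements. So it equals $yI$, where
$y=a_iq^{-l}$ for a large $l$ and $I$ is cofinite in $\Omega$. By
\eqref{eq:mono}, $\rho I\subset I$ for every frequency $\rho$. The product of
the $N$ series $F_I(yt)$ has multiplicity function $\chi$. It therefore has
the same $R_q$ as $f$, and equals $f$. This is (i$'$).
\end{proof}

Families of type (ii) with $h=1$ have been constructed by operator methods; see
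Horozov \cite{Hor}. We end with a source of examples of type (i).

\begin{example}
Let $j_1<\dots<j_k$ be positive integers with greatest common divisor $1$ and
$j_k\ge2$, and let $\Sigma$ be the numerical semigroup which they generate.
For $0<q<1$ and positive $\kappa_1,\dots,\kappa_k$, take
\[
f(t)=\prod_{j\in\Sigma}(1-q^jt),\qquad
r_n=\sum_{i=1}^k\kappa_i(1-q^{j_in}).
\]
This is (i) with $h=N=1$ and $J=j_k$, so the Brenke polynomials are
$(j_k-1)$-orthogonal.
\end{example}

\end{document}
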